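\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\fc}{\mathfrak c}
\newcommand{\RS}{\pi\times\tilde\pi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Largest gaps between zeros]{On the Rankin--Selberg Explicit Formula with applications to the Largest Gaps between Zeros of $L$-functions}
\author{Claude}
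\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inequality of Hodge index type between the explicit formulas for $L(s,\pi)$, $L(s,\RS)$ and $\zeta(s)$. Under GRH, it implies that the cuspidal $L$-functions over $\Q$, of all degrees together, have only finitely many gaps of length at least $28.99$ between consecutive zeros. Granted the numerically observed $L$-function with a gap of $28.992$, this answers two questions of Bober, Conrey, Farmer, Fujii, Koutsoliotas, Lemurell, Rubinstein and Yoshida, both in the direction opposite to the one they suggested. We also show, under GRH and the Ramanujan conjecture, that every gap is shorter than $36$, as Bober predicted. The previous bound was $41.54$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Highest Lowest Zero}\

Following a question of Odlyzko \cite{Odl90}, Miller \cite{Mil02} showed under the generalized Riemann hypothesis (GRH) that no $L$-function of real archimedean type has its first zero higher than that of $\zeta(s)$, at $14.13\ldots$. For general archimedean parameters this appears to be false. Farmer, Koutsoliotas and Lemurell \cite{FKL14} found numerically an $L$-function of degree $4$ whose first zeros are at $\pm14.49606\ldots$, giving a gap of $28.992\ldots$.

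This example is the starting point of \cite{BCF15}. There an $L$-function means the standard $L$-function of a unitary cuspidal representation of $\GL(n)$ over $\Q$, with $n$ arbitrary, and GRH and the Ramanujan conjecture are assumed. Let $\Upsilon$ be the supremum of all gaps between consecutive zeros of all such $L$-functions. It is proved in \cite{BCF15} that $\Upsilon\le45.3236$, and K\"uhn, Robles and Zaharescu \cite{KRZ17} lowered this to $41.54$. Three problems are left open in \cite[\S2]{BCF15}:
\begin{enumerate}
\item Is the supremum $\Upsilon$ attained? (Question 2.2.)
\item Is every $u\in(0,\Upsilon)$ a limit of largest gaps of $L$-functions? (Question 2.3.)
\item Is $\Upsilon<36$, as suggested by Bober?
\end{enumerate}
The answers proposed there for the first two are \emph{no} and \emph{yes}.

We prove that the answer to (3) is yes. We also prove that only finitely many gaps have length $28.99$ or more. So as soon as the degree $4$ example is a genuine $L$-function, the answers to (1) and (2) are \emph{yes} and \emph{no}. The exact hypotheses are given below, after some notation.

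\subsection{Automorphic $L$-functions}\

Throughout, $\pi$ is a unitary cuspidal automorphic representation of $\GL(n,\mathbb A_\Q)$, with conductor $q_\pi$ and gamma factor $\prod_{j=1}^n\Gamma_\R(s+\mu_j)$. Its analytic conductor is
$$
\fc(\pi):=q_\pi\prod_{j=1}^n(3+|\mu_j|).
$$
We do not normalize the central character. Replacing $\pi$ by $\pi\otimes|\det|^{it}$ translates the zeros, so any gap can be centered at the origin. When counting $L$-functions or gaps, we identify such translates.

By a \emph{test function} we mean a function $F(x)=e^{-bx^2}P(x)$, where $b>0$ and $P$ is a real, even trigonometric polynomial. Set
$$
\widehat F(t):=\int_\R F(x)e^{itx}\,dx.
$$
If $L$ is one of $L(s,\pi)$, $L(s,\RS)$ and $\zeta(s)$, put
\begin{equation}\label{eq:W}
\cW_L(F):=\sum_{\text{zeros}}\widehat F(\gamma)-\sum_{\text{poles}}\widehat F(\gamma).
\end{equation}
Here $\frac12+i\gamma$ runs over the zeros and poles of the completed $L$-function, with multiplicity. GRH for $L$ is the statement that $\gamma$ is real at every zero.

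\subsection{An Inequality between Explicit Formulas}\

Our main tool needs no unproved hypothesis.

\begin{theorem}\label{thm:ineq}
Let $F$ and $G$ be test functions with $F(0)=G(0)=1$. Suppose that $G>0$ and that $F^2/G$ is a test function. Then for every $n\ge1$ and every $\pi$ on $\GL(n)$,
\begin{equation}\label{eq:ineq}
2n\,\cW_\pi(F)\ \ge\ \cW_{\RS}(G)+n^2\,\cW_\zeta(F^2/G).
\end{equation}
\end{theorem}

\begin{remark}
If one thinks of the Rankin--Selberg explicit formula as an intersection pairing, then \eqref{eq:ineq} says that $\pi$ minus a suitable combination of the characters $|\cdot|^{it}$, of total degree zero, has non-positive self-intersection. This is the shape of the Hodge index theorem. It trades a question about the zeros of an unknown $L$-function of large degree for one about the zeros of $\zeta(s)$.
\end{remark}

\begin{remark}
Positivity in the explicit formula goes back to Stark, Odlyzko, Serre and Poitou (see \cite{Odl90}), and to Mestre \cite{Mes86}. It was applied to Rankin--Selberg $L$-functions by Miller \cite{Mil02}. Chenevier and Lannes \cite{CL19} and Chenevier \cite{Che20} treat that formula as a quadratic form whose finite part has a sign, and obtain classification and finiteness theorems for algebraic representations. We borrow this point of view. We use in addition that the archimedean part has the same sign in degree zero, which can be read off from Weil's form of the local terms \cite{Wei72}.
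\end{remark}

\subsection{Large Gaps}\

Let $N(\pi)$ be the number of zeros $\frac12+i\gamma$ of $L(s,\pi)$ with $|\gamma|<14.495$.

\begin{theorem}\label{thm:main}
There are absolute, effective constants $c,C>0$ with the following property. Let $n\ge1$, let $\pi$ be on $\GL(n)$, and assume GRH for $\zeta(s)$, $L(s,\pi)$ and $L(s,\RS)$. Then
\begin{equation}\label{eq:main}
N(\pi)\ \ge\ c\log\fc(\pi)-C.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
Assume GRH for standard and Rankin--Selberg $L$-functions. Then the functions $L(s,\pi)$, of all degrees together, have only finitely many gaps of length at least $28.99$. In particular, if $\Upsilon>28.99$, then $\Upsilon$ is attained, and only finitely many $u\in(28.99,\Upsilon)$ are limits of largest gaps.
\end{corollary}

The next result has no exceptions, and is proved under exactly the hypotheses used to define $\Upsilon$.

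\begin{theorem}\label{thm:36}
Assume that $L(s,\pi)$ satisfies GRH and that $\pi$ satisfies the Ramanujan conjecture at all places. Then every gap between consecutive zeros of $L(s,\pi)$ is at most $35.998$. Hence $\Upsilon<36$.
\end{theorem}

\begin{remark}
Our answers to questions (1) and (2) rest on two things beyond the framework of \cite{BCF15}. One is GRH for $L(s,\RS)$. The other is the inequality $\Upsilon>28.99$. This is supplied by the example of \cite{FKL14,BCF15}, but that example was found numerically and, as far as we know, has not been proved to exist. The gap $28.26\ldots$ of $\zeta(s)$ is too short for our argument. Theorem \ref{thm:main} and the finiteness statement in Corollary \ref{cor:main} do not depend on the example, nor on the Ramanujan conjecture.
\end{remark}

\begin{remark}
The point of \eqref{eq:main} is its uniformity in $n$. Gaps are known to be short when the root conductor $\fc(\pi)^{1/n}$ is large; see \cite{CCM15} under GRH and \cite{Zha25} unconditionally. These results give no finiteness when the root conductor stays bounded as $n\to\infty$. The order of magnitude in \eqref{eq:main} is the right one, since $N(\pi)\ll\log\fc(\pi)$.
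\end{remark}

\begin{remark}
Cuspidality is essential in Theorem \ref{thm:main}, because all the powers of an $L$-function have the same gaps. It enters only through the fact that the pole of $L(s,\RS)$ is simple.
\end{remark}

\subsection{Outline}\

Section \ref{sec:pre} lists the facts we quote, and \S\ref{sec:exp} writes the explicit formula in a form suited to completing a square. The archimedean place is treated in \S\ref{sec:loc}, and Theorem \ref{thm:ineq} follows in \S\ref{sec:pf1}. The heart of the application is \S\ref{sec:test}. There we construct a test function with $\widehat F<0$ outside $(-14.495,14.495)$ and $\cW_\zeta(F^2)>0$. Only the first three zeros of $\zeta(s)$ contribute appreciably, and the verification can be done on a pocket calculator. Theorem \ref{thm:main} and its corollary are deduced in \S\ref{sec:pf2}. Theorem \ref{thm:36} is proved in \S\ref{sec:pf3} with a second test function.

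\section{Preliminaries on Automorphic $L$-functions}\label{sec:pre}

\subsection{Analytic Properties}\

Let $L$ be $L(s,\pi)$ or $L(s,\RS)$, of degree $d=n$ or $d=n^2$. The function $\zeta(s)$ is the case of the trivial representation. Write
$$
-\frac{L'}{L}(s)=\sum_{m\ge2}\frac{\Lambda(m)a_L(m)}{m^s},
\qquad
\xi_L(s)=q_L^{s/2}\,L(s)\prod_{j=1}^d\Gamma_\R(s+\mu_{L,j}).
$$
The following facts are standard; see \cite[\S2]{RS96} and \cite[Chapter 5]{IK04}. The function $\xi_L$ is meromorphic of order one, and $\xi_L(s)=\epsilon\,\overline{\xi_L(1-\bar s)}$ with $|\epsilon|=1$. The function $\xi_\pi$ is entire unless $L(s,\pi)$ is a translate of $\zeta(s)$. The only poles of $\xi_{\RS}$ are simple poles at $s=0$ and $s=1$. The Jacquet--Shalika bounds give
\begin{equation}\label{eq:JS}
|a_\pi(m)|\le n\,m^{1/2},\qquad \Re\mu_{\pi,j}\ge-\tfrac12,
\end{equation}
and likewise $|a_{\RS}(m)|\le n^2m$ and $\Re\mu_{\RS,j}\ge-1$. Under the Ramanujan conjecture,
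\begin{equation}\label{eq:Ram}
|a_\pi(m)|\le n,\qquad \Re\mu_{\pi,j}\ge0.
\end{equation}

For fixed $n$ and $X$, there are up to translation only finitely many $\pi$ on $\GL(n)$ with $\fc(\pi)\le X$. This is a consequence of the discreteness of the cuspidal spectrum; see \cite{Bru06}.

\subsection{The Finite Places}\

For every prime power $m$, including powers of ramified primes,
\begin{equation}\label{eq:fin}
a_{\RS}(m)\ge|a_\pi(m)|^2.
\end{equation}
This is Proposition A.1 of Brumley's appendix to \cite{ST19}, with the second representation taken to be trivial. The conductor bound of Bushnell and Henniart \cite{BH97} gives
\begin{equation}\label{eq:BH}
q_{\RS}\le q_\pi^{2n}.
\end{equation}

\section{The Explicit Formula}\label{sec:exp}

For $x>0$, let
\begin{equation}\label{eq:kappa}
\kappa(x):=\frac{2e^{-x/2}}{1-e^{-2x}}=\frac1{2\sinh(x/2)}+\frac1{2\cosh(x/2)},
\qquad\text{so that}\qquad
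0<\kappa(x)\le\frac1x+\frac12 .
\end{equation}
For $\mu\in\C$ and a test function $F$, let
\begin{equation}\label{eq:A}
\cA(\mu,F):=-F(0)\log\pi+\int_0^\infty\left(F(0)\frac{e^{-2x}}x-\kappa(x)F(x)\Re e^{-\mu x}\right)dx .
\end{equation}

\begin{proposition}[Explicit formula]
For every test function $F$,
\begin{equation}\label{eq:EF}
\cW_L(F)=F(0)\log q_L+\sum_{j=1}^d\cA(\mu_{L,j},F)-2\sum_{m\ge2}\frac{\Lambda(m)}{\sqrt m}F(\log m)\Re a_L(m).
\end{equation}
\end{proposition}

\begin{proof}
We recall the argument to fix the normalization. Put $\Phi(\frac12+it)=\widehat F(t)$, so that $\Phi(s)=\Phi(1-s)$. The residue theorem and the functional equation give
$$
\cW_L(F)=2\Re\frac1{2\pi i}\int_{(3)}\frac{\xi_L'}{\xi_L}(s)\Phi(s)\,ds .
$$
Insert the Dirichlet series for $L'/L$ and Gauss's formula
$$
\frac{\Gamma_\R'}{\Gamma_\R}(s)=-\frac{\log\pi}2+\int_0^\infty\left(\frac{e^{-2x}}{2x}-\frac{e^{-sx}}{1-e^{-2x}}\right)dx .
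$$
The claim follows from $\frac1{2\pi i}\int_{(3)}\Phi(s)e^{-(s-1/2)x}ds=F(x)$.
\end{proof}

\begin{lemma}\label{lem:A}
Uniformly for $\Re\mu\ge-\frac12$, we have
\begin{equation}\label{eq:Aasymp}
\cA(\mu,F)=F(0)\log(3+|\mu|)+O_F(1).
\end{equation}
If $F(0)>0$, then the minimum of $\cA(\mu,F)$ over $\Re\mu\ge0$ is attained on the line $\Re\mu=0$.
\end{lemma}

\begin{proof}
By the previous proof,
\begin{equation}\label{eq:Acontour}
\cA(\mu,F)=2\Re\frac1{2\pi i}\int_{(3)}\frac{\Gamma_\R'}{\Gamma_\R}(s+\mu)\Phi(s)\,ds .
\end{equation}
On this line, Stirling's formula gives $\frac{\Gamma_\R'}{\Gamma_\R}(s+\mu)=\frac12\log(3+|\mu|)+O(\log|s|)$. This proves \eqref{eq:Aasymp}. By \eqref{eq:A}, the function $\cA(\mu,F)$ is harmonic in $\mu$. When $F(0)>0$ it tends to $+\infty$ as $|\mu|\to\infty$ in the half-plane, so the minimum principle applies.
\end{proof}

\section{Local Analysis at Infinity}\label{sec:loc}

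In \eqref{eq:EF}, the function
$$
A_L(x):=\sum_{j=1}^de^{-\mu_{L,j}x}\qquad(x>0)
$$
plays the same role at the infinite place as $a_L(m)$ does at the finite places. It satisfies the analogue of \eqref{eq:fin}.

\begin{lemma}\label{lem:inf}
For all $x>0$, we have $A_{\RS}(x)\ge|A_\pi(x)|^2$.
\end{lemma}

\begin{proof}
Let $W_\R=\C^\times\cup j\C^\times$ be the Weil group, with norm $\|z\|=\|jz\|=z\bar z$. Each semisimple representation $\varphi$ of $W_\R$ has a gamma factor, and hence a function $A_\varphi$, which is additive in $\varphi$. The irreducible representations and their gamma factors are as follows \cite{Kna94}:
$$
\begin{array}{lll}
\sgn^e\otimes\|\cdot\|^t, & e\in\{0,1\}, & \Gamma_\R(s+t+e),\\[4pt]
I_l\otimes\|\cdot\|^t, & l\ge1, & \Gamma_\R(s+t+\tfrac l2)\,\Gamma_\R(s+t+\tfrac l2+1).
\end{array}
$$
Here $t\in\C$, and $I_l$ is induced from the character $re^{i\theta}\mapsto e^{il\theta}$ of $\C^\times$.

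Fix $x>0$ and put $r=e^{-x/2}$. Let $\nu_x$ be the probability measure on $W_\R$ which has an atom of mass $(1-r^2)/2$ at $jr$, and which on the circle $\{re^{i\theta}\}$ is
$$
\frac{1+r^2}2\cdot\frac{1-r^2}{1-2r\cos\theta+r^2}\,\frac{d\theta}{2\pi}.
$$
We claim that
\begin{equation}\label{eq:trace}
A_\varphi(x)=\int_{W_\R}\tr\varphi\;d\nu_x .
\end{equation}
It is enough to check this for irreducible $\varphi$. For $\sgn^e\otimes\|\cdot\|^t$, the integral is
$$
e^{-tx}\left(\frac{1+r^2}2+(-1)^e\,\frac{1-r^2}2\right)=e^{-(t+e)x}.
$$
The trace of $I_l$ is $2\cos l\theta$ on the circle and vanishes on $j\C^\times$. So for $I_l\otimes\|\cdot\|^t$, the integral is
$$
e^{-tx}(1+r^2)r^l=e^{-(t+l/2)x}+e^{-(t+l/2+1)x}.
$$
This proves \eqref{eq:trace}.

Now let $\varphi$ be the parameter of $\pi_\infty$. As $\pi_\infty$ is unitary, its contragredient is its complex conjugate and has parameter $\bar\varphi$. The gamma factor of $\RS$ is that of $\varphi\otimes\bar\varphi$, so $A_{\RS}(x)=\int|\tr\varphi|^2d\nu_x$. The lemma follows from the Cauchy--Schwarz inequality.
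\end{proof}

\section{Proof of Theorem \ref{thm:ineq}}\label{sec:pf1}

Apply \eqref{eq:EF} to each of the three terms in
$$
D:=2n\,\cW_\pi(F)-\cW_{\RS}(G)-n^2\,\cW_\zeta(F^2/G).
$$
All three test functions equal $1$ at the origin. The terms $\log\pi$ and $e^{-2x}/x$ in \eqref{eq:A} therefore occur with total coefficient $2n\cdot n-n^2-n^2=0$. Since $A_\zeta=1$ and $a_\zeta=1$, what remains is
\begin{align*}
D={}&2n\log q_\pi-\log q_{\RS}\\
&+\int_0^\infty\kappa(x)\left(G\,A_{\RS}-2nF\Re A_\pi+n^2\frac{F^2}G\right)(x)\,dx\\
&+2\sum_{m\ge2}\frac{\Lambda(m)}{\sqrt m}\left(G\,a_{\RS}(m)-2nF\Re a_\pi(m)+n^2\frac{F^2}G\right),
\end{align*}
where $F$ and $G$ in the last line are evaluated at $\log m$.

The first line is non-negative by \eqref{eq:BH}. By Lemma \ref{lem:inf} and \eqref{eq:fin}, the two brackets are at least
$$
G\left|A_\pi(x)-\frac{nF}G\right|^2\qquad\text{and}\qquad G\left|a_\pi(m)-\frac{nF}G\right|^2,
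$$
respectively. Hence $D\ge0$. \qed

\section{Choice of Test Function and Bounds}\label{sec:test}

Define integers $c_j=c_{-j}$ by the following table, with $c_j=0$ for $|j|\ge30$.
$$
\begin{array}{c|rrrrrrrrrr}
j&0&1&2&3&4&5&6&7&8&9\\
c_j&33&37&44&49&49&45&38&30&27&29\\ \hline
j&10&11&12&13&14&15&16&17&18&19\\
c_j&31&31&30&33&45&57&63&65&64&58\\ \hline
j&20&21&22&23&24&25&26&27&28&29\\
c_j&50&50&68&90&102&104&100&87&59&-18
\end{array}
$$
Their sum over all $j\in\mathbb Z$ is $S=3067$. In this section and the next, we take
\begin{equation}\label{eq:F}
F(x):=\frac{e^{-x^2/20}}S\sum_jc_je^{ijx/2},
\qquad
\widehat F(t)=\frac{\sqrt{20\pi}}S\sum_jc_je^{-5(t-j/2)^2}.
\end{equation}
Thus $F(0)=1$. The coefficients were chosen to make the autocorrelation of $\widehat F$ large at the first three zeros of $\zeta(s)$, subject to the following sign condition.

\subsection{The Sign of $\widehat F$}\

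\begin{lemma}\label{lem:sign}
We have $\widehat F(t)<0$ for all real $t$ with $|t|\ge14.495$.
\end{lemma}

\begin{proof}
As $\widehat F$ is even, we may take $t>0$. Divide the sum in \eqref{eq:F} by $e^{-5(t-29/2)^2}$, and discard the negative term $j=-29$. It suffices to show that
$$
\sum_{|j|\le28}c_j\exp\left(5(t-\tfrac{29}2)^2-5(t-\tfrac j2)^2\right)<18 .
$$
Each term decreases with $t$. At $t=14.495$, the sum is at most
$$
59e^{-1.225}+87e^{-4.95}+0.002<17.333+0.617+0.002<18. \qedhere
$$
\end{proof}

\subsection{Estimating $\cW_\zeta(F^2)$}\

\begin{proposition}\label{prop:pos}
Assume the Riemann hypothesis. Then $\cW_\zeta(F^2)>0$.
\end{proposition}

\begin{proof}
Put
$$
r_k:=\sum_jc_jc_{k-j},\qquad w_k(u):=e^{-\frac58(2u-k)^2},\qquad h(u):=\sum_{|k|\le58}r_kw_k(u).
$$
Then $r_{-k}=r_k$ and $|r_k|\le r_0$. The Fourier transform of $F^2$ is $\sqrt{10\pi}\,S^{-2}h$. By \eqref{eq:W}, we must show that
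\begin{equation}\label{eq:goal}
\sum_{\gamma>0}h(\gamma)>h(i/2).
\end{equation}
The first ordinates of zeros of $\zeta(s)$ are
$$
\gamma_1=14.134725\ldots,\qquad\gamma_2=21.022039\ldots,\qquad\gamma_3=25.010857\ldots,
$$
and all further positive ordinates exceed $30$.

\medskip
\noindent\textbf{Step 1: Signs.}
Let $0\le k\le55$. The sum defining $r_k$ has at most two negative terms, with total at least $-2\cdot18\cdot104=-3744$. The terms $j=27$ and $j=28$ contribute at least $(87+59)\cdot27=3942$. So $r_k>0$. Moreover
$$
r_{56}=349,\qquad r_{57}=-2124,\qquad r_{58}=324 .
$$
Hence the only negative terms of $h(u)$, for real $u$, are those with $k=\pm57$. For $u>0$, the term $k=-57$ is outweighed by the term $k=0$. For $u\ge30$, we have
$$
w_{57}(u)/w_{58}(u)\le e^{-25/8}<0.05,
$$
so the term $k=57$ is outweighed by the term $k=58$. Thus $h(u)>0$ for $u\ge30$, and the zeros beyond $\gamma_3$ may be dropped from \eqref{eq:goal}. For $0<u\le\gamma_3$, the term $k=57$ is less than $10^{-6}$ in absolute value.

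\medskip
\noindent\textbf{Step 2: The first three zeros.}
We keep the following terms. The weights are rounded down.
$$
\begin{array}{ccc|ccc|ccc}
k&r_k&w_k(\gamma_1)&k&r_k&w_k(\gamma_2)&k&r_k&w_k(\gamma_3)\\ \hline
26&78857&0.0399&40&70578&0.0734&48&55236&0.0777\\
27&77982&0.3652&41&72816&0.5059&49&55148&0.5207\\
28&77885&0.9556&42&72956&0.9987&50&53100&0.9997\\
29&77278&0.7163&43&70012&0.5648&51&46720&0.5498\\
30&75015&0.1538&44&65380&0.0915&52&36892&0.0866\\
31&71488&0.0094&&&&&&
\end{array}
$$
Together with Step 1, these give
$$
h(\gamma_1)>173600,\qquad h(\gamma_2)>160400,\qquad h(\gamma_3)>114900 .
$$
So the left side of \eqref{eq:goal} exceeds $448900$.

\medskip
\noindent\textbf{Step 3: The pole.}
We have
$$
h(i/2)=\sum_kr_k\,e^{\frac58(1-k^2)}\cos\frac{5k}4,
$$
where
$$
r_0=199495,\qquad r_1=190642,\qquad r_2=177117,\qquad r_3=162068 .
$$
The terms with $|k|\ge4$ total at most $0.00018\,r_0$. Therefore
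$$
h(i/2)\le1.8683\,r_0+0.6307\,r_1-0.2457\,r_2-0.0110\,r_3+0.00018\,r_0<447700 .
$$
This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sec:pf2}

\subsection{Counting Zeros}\

Let $F$ be as in \eqref{eq:F}, and let $G(x)=e^{-\varepsilon x^2}$ with $0<\varepsilon<1/20$. Then $F^2/G$ is a test function. By dominated convergence in \eqref{eq:EF}, we have $\cW_\zeta(F^2/G)\to\cW_\zeta(F^2)$ as $\varepsilon\to0$. Proposition \ref{prop:pos} therefore lets us fix an absolute $\varepsilon$ for which
$$
\eta:=\tfrac12\cW_\zeta(F^2/G)>0 .
$$
All constants $C_i$ below are absolute and effective.

The transform $\widehat G$ is positive on $\R$. Since $L(s,\RS)$ satisfies GRH and has simple poles,
$$
\cW_{\RS}(G)\ge-2\widehat G(i/2)=:-2C_1 .
$$
Theorem \ref{thm:ineq} now gives
\begin{equation}\label{eq:low1}
\cW_\pi(F)\ge\eta n-\frac{C_1}n\ge\eta n-C_1 .
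\end{equation}

A second lower bound comes directly from \eqref{eq:EF}. By \eqref{eq:JS} and the Gaussian decay of $F$, the sum over prime powers is $O(n)$. With \eqref{eq:Aasymp}, this yields
\begin{equation}\label{eq:low2}
\cW_\pi(F)\ge\log\fc(\pi)-C_2n .
\end{equation}
Adding $C_2/\eta$ times \eqref{eq:low1} to \eqref{eq:low2} eliminates the degree:
$$
\left(1+\frac{C_2}\eta\right)\cW_\pi(F)\ge\log\fc(\pi)-\frac{C_1C_2}\eta .
$$

In the other direction, GRH for $L(s,\pi)$ and Lemma \ref{lem:sign} give
$$
\cW_\pi(F)\le N(\pi)\max_{t\in\R}\widehat F(t)+C_3 .
$$
Here $C_3$ accounts for the poles of a translate of $\zeta(s)$; note that $\widehat F$ is bounded on horizontal strips. The last two displays prove Theorem \ref{thm:main}. \qed

\subsection{Finiteness}\

Suppose that $L(s,\pi)$ has a gap of length at least $28.99$, centered at height $t$. Then $\pi'=\pi\otimes|\det|^{it}$ has $N(\pi')=0$, so $\fc(\pi')\le e^{C/c}$. Since $\fc(\pi')\ge3^n$, the degree is bounded. By \S\ref{sec:pre}, this leaves finitely many $\pi$ up to translation. For each of them, the bound on $\fc(\pi')$ confines $t$ to a bounded interval, which meets finitely many gaps.

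So only finitely many gaps have length at least $28.99$. If $\Upsilon>28.99$, then $\Upsilon$ is the largest of their lengths. Any $u>28.99$ that is a limit of largest gaps must be one of these lengths. This proves Corollary \ref{cor:main}. \qed

\section{Proof of Theorem \ref{thm:36}}\label{sec:pf3}

It is classical that the largest gap of $\zeta(s)$ is $2\gamma_1<29$, so we may assume that $\xi_\pi$ is entire. As in \cite{Mil02,BCF15,KRZ17}, we look for a test function that makes the right side of \eqref{eq:EF} positive whatever the $\mu_j$ are. The test function of \cite{BCF15} avoids the primes by being supported in $[-\log2,\log2]$. Ours has unbounded support, but nearly vanishes at $\log2$, $\log3$, $\log4$ and $\log5$.

Define $b_a=b_{-a}$, for even $a$ with $|a|\le18$, by
$$
\begin{array}{c|rrrrrrrrrr}
a&0&2&4&6&8&10&12&14&16&18\\ \hline
b_a&23&-1&-3&10&8&14&3&20&18&-7
\end{array}
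$$
and set
$$
P(x):=\sum_ab_ae^{iax},\qquad F_1(x):=e^{-x^2}P(x).
$$
We record that
\begin{equation}\label{eq:norms}
F_1(0)=\sum_ab_a=147,\qquad\sum_a|b_a|=191,\qquad\sum_ab_a^2=2833 .
\end{equation}

\subsection{The Zeros}\

We have $\widehat F_1(t)=\sqrt\pi\sum_ab_ae^{-(t-a)^2/4}$. Divide this sum by $e^{-(t-18)^2/4}$. As in Lemma \ref{lem:sign}, each positive term then decreases with $t$. At $t=17.999$, the positive terms total at most
$$
18e^{-0.999}+20e^{-3.998}+0.001<6.997<7 .
$$
Hence
\begin{equation}\label{eq:sign1}
\widehat F_1(t)<0\qquad\text{for }|t|\ge17.999 .
\end{equation}

\subsection{The Primes}\

Write $v_m=2\Lambda(m)m^{-1/2}e^{-\log^2m}$. The following entries are rounded up.
$$
\begin{array}{c|ccccc}
m&2&3&4&5&7\\ \hline
v_m&0.607&0.380&0.102&0.109&0.0334\\
|P(\log m)|&0.21&1.18&1.78&0.08&69.1
\end{array}
$$
These five terms contribute less than $3.08$ to $\sum v_m|P(\log m)|$. For the others, we use $|P|\le191$ and $\sum_{m\ge8}v_m<0.021$. Thus
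\begin{equation}\label{eq:primes}
2\sum_{m\ge2}\frac{\Lambda(m)}{\sqrt m}|F_1(\log m)|<3.08+4.02=7.1 .
\end{equation}

\subsection{The Gamma Factors}\

\begin{lemma}\label{lem:U}
For $\Re\mu\ge0$, we have $\cA(\mu,F_1)>7.3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:A} and symmetry, it suffices to bound $U(t):=\cA(it,F_1)$ for $t\ge0$. From \eqref{eq:A},
\begin{equation}\label{eq:U}
U(t)=\sum_ab_a\,\ell(t-a),\qquad\ell(t):=\cA(it,e^{-x^2}).
\end{equation}
Moving the contour in \eqref{eq:Acontour} to the critical line gives
$$
\ell(t)=-\log\pi+\frac1{2\sqrt\pi}\int_\R e^{-(t-u)^2/4}\,\Re\frac{\Gamma'}\Gamma\left(\frac14+\frac{iu}2\right)du .
$$
The function $\Re\frac{\Gamma'}{\Gamma}(\frac14+\frac{iu}2)$ is even and increases with $|u|$, so the same is true of $\ell$. By \eqref{eq:A} and \eqref{eq:kappa},
$$
|\ell'(t)|\le\int_0^\infty(1+x/2)e^{-x^2}dx<1.14 .
$$

Numerical evaluation gives the following values, with errors less than $0.001$:
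$$
\begin{array}{c|ccccccccc}
t&0&1&2&3&4&5&6&7&8\\ \hline
\ell&-2.525&-2.219&-1.559&-0.957&-0.550&-0.280&-0.078&0.085&0.224
\end{array}
$$
At the integers $9\le t\le36$, we have $\ell(t)=\log\frac t{2\pi}-\frac{25}{24t^2}$ to the same accuracy. Substituting into \eqref{eq:U}, we obtain the following values, with errors less than $0.3$:
$$
\begin{array}{c|cccccccccc}
t&0&1&2&3&4&5&6&7&8&9\\
U&17.6&24.2&37.7&47.1&47.1&39.4&29.5&22.1&17.3&14.4\\ \hline
t&10&11&12&13&14&15&16&17&18&\\
U&14.9&18.4&20.4&18.5&17.9&26.7&48.3&78.8&108.5&
\end{array}
$$
So $U>14$ at all the integers in $[0,18]$.

\medskip
\noindent\textbf{The range $0\le t\le18$.}
Let $\omega(x)=(x+x^2/2)e^{-x^2}$. By \eqref{eq:A} and \eqref{eq:kappa},
$$
|U''(t)|\le\int_0^\infty\omega(x)|P(x)|\,dx .
$$
We have $\int_0^\infty\omega<0.722$. The function $P$ is even and has period $\pi$. By \eqref{eq:norms}, the integral of $P^2$ over each interval $[j\pi/2,(j+1)\pi/2]$ is therefore $2833\pi/2$. The suprema of $\omega$ on these intervals, for $j\ge0$, sum to less than $0.6+0.24+0.01=0.85$. By Cauchy--Schwarz,
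$$
|U''(t)|^2\le0.722\cdot0.85\cdot\frac{2833\pi}2<53^2 .
$$
Linear interpolation between consecutive integers now gives $U(t)>14-53/8>7.3$.

\medskip
\noindent\textbf{The range $t\ge18$.}
All the arguments in \eqref{eq:U} are now non-negative. As $\ell$ is increasing there, moving a negative coefficient to a smaller $a$ can only decrease the sum. Move $b_{18}$ to $a=16$, move $b_4$ and $b_2$ to $a=0$, and move $b_{-2}$ and $b_{-4}$ to $a=-6$. Also move $b_{-18}$ to $a=-16$, which changes the sum by at most $7\cdot2\cdot1.14<16$.

The resulting coefficients are non-negative. Those with $a\ge12$ total $34$ and have $t-a\ge2$. Those with $6\le a\le10$ total $32$ and have $t-a\ge8$. The rest total $81$ and have $t-a\ge18$. Hence
$$
U(t)\ge34\,\ell(2)+32\,\ell(8)+81\,\ell(18)-16>-53.1+0+84-16>7.3 . \qedhere
$$
\end{proof}

\subsection{Completion of the Proof}\

Insert \eqref{eq:Ram}, \eqref{eq:primes} and Lemma \ref{lem:U} into \eqref{eq:EF}. Since $F_1(0)\log q_\pi\ge0$, we get
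$$
\sum_\gamma\widehat F_1(\gamma)=\cW_\pi(F_1)\ge(7.3-7.1)\,n>0 .
$$
By GRH and \eqref{eq:sign1}, some zero has $|\gamma|<17.999$. The same holds for every translate of $\pi$. So every open interval of length $35.998$ contains the ordinate of a zero, which proves Theorem \ref{thm:36}. \qed

\end{document}
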